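# A short self-contained proof of exponential conditional mixing for baker's maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormell proved that, for three classes of baker's maps, slices of the SRB measure along transverse curves converge exponentially fast back to the SRB measure. Her proof quotes Fourier decay theorems that rest on Bourgain's discretised sum-product theorem, Dolgopyat's method and the Erdős–Kahane argument. We prove the whole theorem, including the Fourier decay, using calculus, the Cauchy–Schwarz inequality and Fourier inversion. The main simplification is a one-page proof of Dolgopyat's $L^2$ estimate in this setting.

## 1. The theorem

Let $k\ge2$. Let $v_1,\dots,v_k:[0,1]\to[0,1]$ be $C^2$ maps with $0<|v_j'|\le\mu<1$ and with the sets $v_j((0,1))$ disjoint. The baker's map of $[0,1]^2$ is
$$b(x,y)=\big(kx \bmod 1,\ v_{\lceil kx\rceil}(y)\big),$$
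and $\rho$ denotes its SRB measure. The $v_j$ are *totally nonlinear* if no $C^2$ diffeomorphism $h$ makes all the maps $h\circ v_j\circ h^{-1}$ affine.

Let $\psi\in C^2[0,1]$ be such that the curves $x=\psi(y)-t$, for $|t|\le t_*$, lie in the square. Let $\rho_t$ be the conditional measures of $\rho$ on these curves. We consider three cases.

* **(I)** The $v_j$ are totally nonlinear, $\bigcup_j v_j([0,1])=[0,1]$, and $\psi'$ has no zero.
* **(II)** The $v_j$ are totally nonlinear and analytic on $[0,1]$, and $\psi'$ has no zero.
* **(III)** $v_j(y)=\mu y+o_j$ for all $j$, and $\psi''$ has no zero.

Write $\|A\|_{\alpha;\beta}$ for the sum of $\sup|A|$, the $\alpha$-Hölder constant of $A$ in $x$, and its $\beta$-Hölder constant in $y$.

**Theorem 1.** *Assume (I), (II) or (III), and let $\alpha,\beta,\gamma\in(0,1]$. There are $C>0$ and $\xi\in(0,1)$, with $\xi$ independent of $\psi$, such that*
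$$\big|\rho_t(A\circ b^n\cdot B)-\rho_t(B)\,\rho(A)\big|\le C\,\xi^n\,\|A\|_{\alpha;\beta}\,\|B\|_{C^\gamma}$$
*for all $|t|<t_*$, all $n\ge0$, and all $A,B$ for which these norms are finite.*

This contains the main theorem of Wormell [W, Theorem 3.2]. Her statement also restricts $\alpha$ and $\gamma$, requires $\psi$ to be analytic in (II), and requires $\psi'\neq0$ in (III).

The difficulty lies in the following estimate, which we prove from scratch. Let $\nu$ be the probability measure with $\nu=\frac1k\sum_j(v_j)_*\nu$.

**Proposition 2.** *Assume (I), (II) or (III). There is $\eta\in(0,1)$, depending only on the $v_j$, such that for all $\gamma\in(0,1]$, $g\in C^\gamma[0,1]$ and real $|\lambda|\ge1$,*
$$\Big|\int e^{i\lambda\psi}g\,d\nu\Big|\le C\,\|g\|_{C^\gamma}\,|\lambda|^{-\eta\gamma}.$$

### Previous proofs

Wormell quotes this decay for $g=1$ and deduces her theorem through a chain of lemmas on Fourier coefficients. For (III) she quotes Mosquera and Shmerkin [MS], who extend a theorem of Kaufman [Ka] using the Erdős–Kahane argument. For (I) and (II) she quotes Sahlsten and Stevens [SS].

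Other proofs of the nonlinear decay have since appeared, under various separation hypotheses. Each proof in the table needs a spectral gap obtained by the method of Dolgopyat [D] and Naud [N], together with a second substantial tool.

| Proof | Tool used in addition to the spectral gap |
|---|---|
| Sahlsten–Stevens [SS], Baker–Sahlsten [BS] | discretised sum-product theorem |
| Algom–Rodriguez Hertz–Wang [ARW] | renewal theorem with exponential error |
| Baker–Khalil–Sahlsten [BKS] | $L^2$-flattening theorem |

Lequen and Sahlsten [LS] recently gave an elementary proof for Patterson–Sullivan measures of dimension greater than $1/2$. It does not cover Theorem 1, where $\nu$ may have arbitrarily small dimension.

### What is new

The contribution is the proof, which quotes none of these results and no lemma of [W]. The slightly weaker hypotheses are a by-product.

1. **Dolgopyat's estimate** (Lemma 4) follows from two linear inequalities between a norm and a seminorm. No invariant cones, Dolgopyat operators or doubling property are needed.
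2. **The second tool is removed.** One Fourier inversion takes its place (§6).
3. **The affine case** is a direct induction, with no Erdős–Kahane count of exceptional frequencies (§4).
4. **Mixing** follows from a single discrepancy bound (§3).

Several ideas are borrowed. Linearising on small cylinders and averaging over the resulting frequencies goes back to [Ka]. Combining this with a mean-square bound on the Fourier transform follows [H, ARW], and studying the frequencies through a twisted transfer operator follows [SS]. Lemma 3 is a standard fact [AGY, ARW], reproved here. Hilbert space geometry replaces Dolgopyat operators in [T], for Lebesgue measure, and in [DJ], for the fractal uncertainty principle. Our seminorm is modelled on the oscillation seminorms of [Ke].

## 2. Notation and basic facts

Constants $c,C>0$ may change from line to line. A constant $c$ depends only on the $v_j$, while $C$ may also depend on $\psi,\alpha,\beta,\gamma$. For a measure $\sigma$, put $\hat\sigma(\zeta)=\int e^{i\zeta y}\,d\sigma(y)$.

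**Words.** For a word $w=w_1\cdots w_n$ in $\{1,\dots,k\}$, of length $|w|=n$, put
$$v_w=v_{w_1}\circ\dots\circ v_{w_n},\quad I_w=v_w([0,1]),\quad \nu_w=(v_w)_*\nu,\quad p_w=k^{-n},\quad S_w=\log|v_w'|.$$
We write $\mathbb E$ for a uniform average over words of a given length. Thus $\nu=\mathbb E_{|w|=n}\,\nu_w$. The chain rule and a geometric series give a constant $D\ge1$ such that, for all words $u,w$,
$$S_{uw}'=(S_u'\circ v_w)\,v_w'+S_w',\qquad |S_w'|\le D,\qquad |S_{uw}'-S_w'|\le D\mu^{|w|}.\tag{1}$$
In particular $|v_w''|\le D|v_w'|$, and $|v_w'|$ is within a factor $e^D$ of its mean $|I_w|$.

For $0<r<1$, let $W(r)$ be the set of words $w$ with $|I_w|\le r$ such that no proper prefix of $w$ has this property. Every infinite word has exactly one prefix in $W(r)$, so
$$\nu=\sum_{w\in W(r)}p_w\nu_w.\tag{2}$$
Since $c\le|v_j'|\le\mu$, every $w\in W(r)$ satisfies
$$cr\le|v_w'|\le Cr,\qquad c\log(1/r)\le|w|\le1+C\log(1/r).\tag{3}$$
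The intervals $I_w$, $w\in W(r)$, have disjoint interiors, lengths at least $cr$, and weights $p_w\le r^c$. An interval of length $r$ therefore meets at most $C$ of them, and
$$\nu(J)\le C|J|^c\quad\text{for every interval }J.\tag{4}$$
In particular $\nu$ has no atoms.

**The measures $\rho$ and $\rho_t$.** The measure $\mathrm{Leb}\times\nu$ is $b$-invariant, because $b$ sends its restriction to the $j$-th vertical strip to $\frac1k\mathrm{Leb}\times\nu_j$. It is absolutely continuous along horizontal lines, which are the unstable leaves. So it is the SRB measure $\rho$. By Fubini's theorem, for continuous $B$,
$$\rho_t(B)=\lim_{\delta\to0}\frac1{2\delta}\int_{|\psi(y)-t-x|<\delta}B\,d\rho=\int B(\psi(y)-t,\,y)\,d\nu(y).$$
Since $\psi$ is at most two-to-one, vertical lines are null for $\rho_t$, as they are for $\rho$. We may therefore ignore the discontinuities of the iterates of $b$.

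## 3. Proposition 2 implies Theorem 1

Normalise $\|A\|_{\alpha;\beta}=\|B\|_{C^\gamma}=1$. Put $m=\lfloor\eta\gamma n/4\rfloor$ and $\epsilon=k^{-\alpha m}+\mu^{\beta m}$.

Cut $[0,1]$ into $k^{2m}$ equal intervals $J$. The map $b^m$ sends each $J\times[0,1]$ to a rectangle of width $k^{-m}$ and height at most $\mu^m$. So $A\circ b^m(x,y)$ is within $\epsilon$ of a function $A_m(x)$ that is constant on each $J$ and satisfies $|A_m|\le1$. Using the invariance of $\rho$, we get
$$\Big|\rho(A)-\int_0^1A_m\,dx\Big|\le\epsilon,\qquad\big|A\circ b^n(x,y)-A_m(k^{n-m}x\bmod1)\big|\le\epsilon.$$
Let $\sigma$ be the image of $B\rho_t$ under $(x,y)\mapsto k^{n-m}x\bmod 1$, minus $\rho_t(B)\,\mathrm{Leb}$. Then
$$\big|\rho_t(A\circ b^n\cdot B)-\rho_t(B)\rho(A)\big|\le2\epsilon+\sum_J|\sigma(J)|.\tag{5}$$

Proposition 2, with $g(y)=B(\psi(y)-t,y)$, gives $|\hat\sigma(2\pi q)|\le C(k^{n-m}|q|)^{-\eta\gamma}$ for integers $q\neq0$, uniformly in $t$. The function $x\mapsto\sigma([0,x])$ is continuous and vanishes at $0$ and $1$. For $q\ne0$ its Fourier coefficients are $\hat\sigma(-2\pi q)/(2\pi iq)$. These are summable, so the function equals its Fourier series, and
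$$|\sigma(J)|\le\sum_{q\ne0}\frac{|\hat\sigma(2\pi q)|}{\pi|q|}\le Ck^{-\eta\gamma(n-m)}.$$
Thus (5) is at most $2\epsilon+Ck^{3m-\eta\gamma n}\le C\xi^n$, where $\xi=\max(k^{-\alpha},\mu^\beta)^{\eta\gamma/4}$. ∎

It remains to prove Proposition 2. We may assume that $\|g\|_{C^\gamma}=1$ and that $\lambda$ is large and positive.

## 4. Proposition 2 in the affine case (III)

We may assume $\max|\psi''|\le2\min|\psi''|$. Indeed, this holds for $\psi\circ v_w$ for all words $w$ of some fixed length, and our integral is the average of the integrals $\int e^{i\lambda\psi\circ v_w}\,g\circ v_w\,d\nu$.

**Linearisation.** Let $n$ be least with $\mu^n\le\lambda^{-2/3}$. Put $R=\lambda\mu^n$, which is comparable to $\lambda^{1/3}$. For $|w|=n$ and any $z\in I_w$, Taylor expansion at $z$ gives
$$\Big|\int e^{i\lambda\psi}g\,d\nu_w\Big|\le|\hat\nu(R\psi'(z))|+C\lambda\mu^{2n}+\mu^{n\gamma}.$$
Integrate in $z$ against $\nu_w$ and average over $w$:
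$$\Big|\int e^{i\lambda\psi}g\,d\nu\Big|\le\int|\hat\nu(R\psi'(z))|\,d\nu(z)+C\lambda^{-\gamma/3}.\tag{6}$$
Self-similarity gives $\hat\nu(\zeta)=P(\zeta)\hat\nu(\mu\zeta)$, where $P(\zeta)=\frac1k\sum_je^{i\zeta o_j}$. Iterating and discarding factors of modulus at most $1$, we get
$$|\hat\nu(\mu^{-2m}\zeta)|\le Q_m(\zeta):=\prod_{l=0}^{m-1}|P(\mu^{-2l}\zeta)|.$$

**Claim.** *Let $\mathcal F$ be the set of real $\phi\in C^1[0,1]$ with $\mu^2/2\le|\phi'|\le1$. Then $M_m:=\sup_{\phi\in\mathcal F}\int Q_m\circ\phi\,d\nu\le(1-c)^m$.*

*Proof.* The lattice $\Lambda=\frac{2\pi}{o_2-o_1}\mathbb Z$ has spacing greater than $2\pi$. Since $k|P(\zeta)|\le k-2+|1+e^{i\zeta(o_2-o_1)}|$, we have $|P|\le1-c$ outside the open $\mu^4/2$-neighbourhood of $\Lambda$.

There are at least four intervals $I_w$ with $|w|=2$, so the two outermost are at least $2\mu^2$ apart. If $\phi\in\mathcal F$, $x$ lies in one of these two and $y$ in the other, then $\mu^4\le|\phi(x)-\phi(y)|\le1$. So $\phi(x)$ and $\phi(y)$ cannot both lie in that neighbourhood. Hence $|P\circ\phi|\le1-c$ throughout one of the two intervals.

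For $|w|=2$ the function $\mu^{-2}\phi\circ v_w$ again belongs to $\mathcal F$. Also $Q_m(\zeta)=|P(\zeta)|\,Q_{m-1}(\mu^{-2}\zeta)$. Therefore
$$\int Q_m\circ\phi\,d\nu\le M_{m-1}\,\mathbb E_{|w|=2}\sup_{I_w}|P\circ\phi|\le(1-ck^{-2})M_{m-1}.$$
Since $M_0=1$, the claim follows. ∎

Choose $m$ with $\mu^2<\mu^{2m}R\max|\psi''|\le1$. Then $\mu^{2m}R\psi'\in\mathcal F$, so the integral on the right of (6) is at most $M_m\le C\lambda^{-c}$. This proves Proposition 2 in case (III). ∎

## 5. Cancellation in the nonlinear cases

From now on assume (I) or (II). Nonlinearity enters only through the next lemma.

**Lemma 3.** *There are $\kappa>0$ and words $a,\tilde a$ of the same length $\ell$ such that $|S_u'-S_{\tilde u}'|\ge\kappa$ on $[0,1]$ whenever $u$ ends in $a$ and $\tilde u$ ends in $\tilde a$.*

*Proof.* Let $1^n$ be the word consisting of $n$ ones. By (1), $S'_{1^n}$ converges uniformly to a continuous function $\varphi$. Let $h$ be the increasing $C^2$ diffeomorphism of $[0,1]$ with $(\log h')'=\varphi$. Then
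$$\Delta_j:=\lim_{n\to\infty}\big(S'_{1^nj}-S'_{1^{n+1}}\big)=(\varphi\circ v_j)\,v_j'+S_j'-\varphi=\Big(\log\frac{|(h\circ v_j)'|}{h'}\Big)'.$$
If every $\Delta_j$ vanished identically, every $h\circ v_j\circ h^{-1}$ would be affine. So we can fix $j$ with $\Delta_j\not\equiv0$.

This $\Delta_j$ is nonzero at some point of $K=\bigcap_n\bigcup_{|w|=n}I_w$. In case (I) this is clear, since $K=[0,1]$. In case (II), $K$ is infinite because it carries $\nu$, so it suffices to show that $\varphi$, and hence $\Delta_j$, is analytic on $[0,1]$. Take a complex $\epsilon$-neighbourhood $U$ of $[0,1]$ on which $v_1$ is holomorphic, $\sup|v_1'|<1$, and $v_1''/v_1'$ is bounded. Then $v_1(U)\subset U$, and the series $\varphi=\sum_{n\ge0}\big((v_1''/v_1')\circ v_{1^n}\big)v_{1^n}'$ converges uniformly on $U$, as required.

By continuity, there is a word $w$ such that $\Delta_j$ has no zero on $I_w$. By (1),
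$$S'_{1^njw}-S'_{1^{n+1}w}\longrightarrow(\Delta_j\circ v_w)\,v_w'\quad\text{uniformly},$$
and the limit has modulus at least some $2\kappa>0$. Adding a prefix to either word changes its $S'$ by at most $D\mu^n$. So $a=1^njw$ and $\tilde a=1^{n+1}w$ work for large $n$. ∎

For $\tau\in\mathbb R$ define $\mathcal L_\tau f=\frac1k\sum_je^{i\tau S_j}\,f\circ v_j$. Then $\mathcal L_\tau^nf=\mathbb E_{|u|=n}\,e^{i\tau S_u}\,f\circ v_u$. Write $\|\cdot\|$ for the norm of $L^2(\nu)$.

**Lemma 4 (Dolgopyat's estimate).** *For $|\tau|\ge1$, $n\ge0$ and $f\in C^1[0,1]$,*
$$\|\mathcal L_\tau^nf\|\le Ce^{-cn}\big(\sup|f|+|\tau|^{-1}\sup|f'|\big).$$

*Proof.* We work at the scale $r=1/(4D|\tau|)$. For continuous $F$ and for $f\in C^1$, put
$$F^*(x)=\max\{|F(y)|:y\in[0,1],\ |y-x|\le r\},\qquad[f]=r\,\|(f')^*\|.$$
Below, $u$ and $\tilde u$ range over words of a length $N\ge\ell$ to be chosen. We use three facts:
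$$(F\circ v_u)^*\le F^*\circ v_u,\qquad f^*\le|f|+r(f')^*,\qquad\|\mathbb E_u\,F\circ v_u\|^2\le\mathbb E_u\|F\circ v_u\|^2=\|F\|^2.\tag{7}$$
The first holds because $v_u$ is a contraction. The second is the mean value inequality. The third follows from convexity and $\nu=\mathbb E_u\nu_u$.

*Step 1: cancellation with constant coefficients.* We show that there is $\delta\in(0,\frac12]$, depending only on the $v_j$ and not on $N$ or $\tau$, such that
$$\int\big|\mathbb E_u\,z_ue^{i\tau S_u}\big|^2\,d\nu_w\le(1-\delta)^2\,\mathbb E_u|z_u|^2\qquad\text{for all }w\in W(r)\text{ and }z_u\in\mathbb C.\tag{8}$$
Put $\Gamma_{u\tilde u}=\int e^{i\tau(S_u-S_{\tilde u})}\,d\nu_w$, so that $|\Gamma_{u\tilde u}|\le1$. By Cauchy–Schwarz, the left side of (8) is
$$\mathbb E_{u,\tilde u}\,z_u\overline{z_{\tilde u}}\,\Gamma_{u\tilde u}\le\big(\mathbb E_{u,\tilde u}|\Gamma_{u\tilde u}|^2\big)^{1/2}\;\mathbb E_u|z_u|^2.$$
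Lemma 3 applies to a proportion $k^{-2\ell}$ of the pairs $(u,\tilde u)$. For such a pair put $\phi=\tau(S_u-S_{\tilde u})\circ v_w$. By (3), $|\phi'|\ge\kappa|\tau|\cdot cr=c\kappa/(4D)$. By (1), $\phi$ varies by at most $2D|\tau|r=\frac12$. Since $\cos s\le1-s^2/4$ for $|s|\le1$,
$$|\Gamma_{u\tilde u}|^2=\iint\cos\big(\phi(x)-\phi(y)\big)\,d\nu(x)\,d\nu(y)\le1-c\iint(x-y)^2\,d\nu(x)\,d\nu(y).$$
The last integral is a positive constant. Hence $\mathbb E_{u,\tilde u}|\Gamma_{u\tilde u}|^2\le1-ck^{-2\ell}$, which proves (8).

Now fix $N\ge\ell$ with $\mu^N\le\delta/2$.

*Step 2: the norm.* Choose $w\in W(r)$ with probability $p_w$, and then choose $x,y$ independently with law $\nu_w$. Then $|x-y|\le r$, and by (2) each of $x,y$ has law $\nu$. By the mean value inequality,
$$|\mathcal L_\tau^Nf(x)|\le\big|\mathbb E_u\,f(v_u(y))\,e^{i\tau S_u(x)}\big|+\mu^Nr\,\mathbb E_u(f')^*(v_u(y)).$$
Take $L^2$ norms with respect to $(w,x,y)$. For the first term, fix $w$ and $y$ and apply (8) with $z_u=f(v_u(y))$. Together with (7), this gives
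$$\|\mathcal L_\tau^Nf\|\le(1-\delta)\|f\|+\tfrac\delta2[f].\tag{9}$$

*Step 3: the seminorm.* Differentiate, and use $r|\tau S_u'|\le\frac14$ and $|v_u'|\le\frac14$:
$$r\,|(\mathcal L_\tau^Nf)'|\le\tfrac14\,\mathbb E_u\big(|f|+r|f'|\big)\circ v_u.$$
Apply $*$ to both sides and take norms. By (7),
$$[\mathcal L_\tau^Nf]\le\tfrac14\big(\|f^*\|+[f]\big)\le\tfrac14\|f\|+\tfrac12[f].\tag{10}$$

*Conclusion.* Add $2\delta$ times (10) to (9). Since $\delta\le\frac12$,
$$\|\mathcal L_\tau^Nf\|+2\delta[\mathcal L_\tau^Nf]\le\big(1-\tfrac\delta2\big)\|f\|+\tfrac{3\delta}2[f]\le\big(1-\tfrac\delta2\big)\big(\|f\|+2\delta[f]\big).$$
Iterate this $\lfloor n/N\rfloor$ times. By (7), the remaining applications of $\mathcal L_\tau$ do not increase $\|\cdot\|$. Finally, $[f]\le|\tau|^{-1}\sup|f'|$. ∎

## 6. Proposition 2 in the nonlinear cases (I) and (II)

Put $R=\lambda^\varepsilon$ and $r=R^3/\lambda$, where $\varepsilon\in(0,\frac16]$ will be chosen at the end. Then $\lambda^{-1}\le r\le\lambda^{-1/2}$. For any word $w$ put
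$$\psi_w=\psi\circ v_w,\qquad s_w=\log\big(|\psi_w'|/r\big).$$
Since $\psi'$ has no zero, (1) and (3) give $|s_w|\le C$ and $|\psi_w''|\le Cr$ for $w\in W(r)$.

**Linearisation.** Applying (2) twice,
$$\int e^{i\lambda\psi}g\,d\nu=\sum_{w\in W(r)}\ \sum_{u\in W(R^{-2})}p_wp_u\int e^{i\lambda\psi_w}\,g\circ v_w\,d\nu_u.$$
Fix $z\in I_u$. On $I_u$, the phase $\lambda\psi_w$ differs from its tangent line at $z$ by at most $C\lambda rR^{-4}=C/R$. Also $g\circ v_w$ differs from its value at $z$ by at most $r^\gamma$. So the inner integral has modulus at most $|\hat\nu_u(\lambda\psi_w'(z))|+C/R+r^\gamma$. Integrate in $z$ against $\nu_u$, sum, and apply Cauchy–Schwarz:
$$\Big|\int e^{i\lambda\psi}g\,d\nu\Big|\le Z^{1/2}+\frac CR+\lambda^{-\gamma/2},\qquad Z:=\sum_{w,u}p_wp_u\int|\hat\nu_u(\lambda\psi_w'(z))|^2\,d\nu_u(z).\tag{11}$$

**A mean-square bound.** Fix a smooth, compactly supported $\chi\ge0$, independent of $\lambda$, that equals $1$ on the range of $s_w$ for every $w\in W(r)$. Since $|\hat\nu_u|$ is even, the integrand in $Z$ is $G_u(s_w(z))$, where
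$$G_u(s):=\chi(s)\,|\hat\nu_u(R^3e^s)|^2=\iint\chi(s)\cos(Te^s)\,d\nu(x)\,d\nu(y),\qquad T=R^3\big(v_u(x)-v_u(y)\big).$$
As $u\in W(R^{-2})$, we have $cR|x-y|\le|T|\le R$. The upper bound gives $\int|G_u''|\,ds\le CR^2$.

Integration by parts gives $|\int\chi(s)\cos(Te^s)\,ds|\le C\min(1,|T|^{-1})$. This is at most $CR^{-1/2}$ unless $|x-y|\le R^{-1/2}$. By (4), those pairs $(x,y)$ have measure at most $CR^{-c}$. Hence $\int G_u\,ds\le CR^{-c}$.

Since $G_u\ge0$, these two bounds and Fourier inversion give
$$G_u(s)=\int_{\mathbb R}H_u(\tau)e^{i\tau s}\,d\tau,\qquad|H_u(\tau)|\le C\min\big(R^{-c},\,R^2\tau^{-2}\big).$$

**Averaging over words.** Put $f_\tau=|\psi'|^{i\tau}$, so that $|f_\tau|=1$ and $|f_\tau'|\le C|\tau|$. By the chain rule, $\mathbb E_{|w|=n}\,e^{i\tau s_w}=r^{-i\tau}\mathcal L_\tau^nf_\tau$. Splitting the inversion integral at $|\tau|=1$ therefore gives
$$\mathbb E_{|w|=n}\,G_u(s_w(z))\le CR^{-c}+CR^2\int_{|\tau|\ge1}|\mathcal L_\tau^nf_\tau(z)|\,\frac{d\tau}{\tau^2}.$$
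The right side does not depend on $u$. By Lemma 4, its integral in $z$ against $\sum_up_u\nu_u=\nu$ is at most $CR^{-c}+CR^2e^{-cn}$.

By (3), the words of $W(r)$ have lengths between $c\log\lambda$ and $C\log\lambda$. Since $G_u\ge0$, we may bound the sum over $W(r)$ by the sum over all words of these lengths. Hence
$$Z\le C\,\big(\lambda^{-c\varepsilon}+\lambda^{2\varepsilon-c}\big)\log\lambda,$$
where $c$ depends only on the $v_j$ and not on $\varepsilon$. Take $\varepsilon=\min(\frac16,\frac c3)$. Then $Z$ decays like a power of $\lambda$, and (11) gives Proposition 2 in cases (I) and (II).

This completes the proof of Theorem 1. ∎
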